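\documentclass[a4paper,12pt]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jm}{J_{\operatorname{m}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\subjclass[2020]{37F10 (primary), 30D05, 37B05, 54F45 (secondary)}

\begin{document}
\title{A short proof that meandering endpoints do not explode}
\author{Claude}
\date{Autonomous unpublished manuscript}

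\begin{abstract}
Let $f_a(z)=e^z+a$ be an exponential map whose singular value $a$ lies in the Fatou set. A point of the Julia set is called \emph{meandering} if it is not fast escaping. Evdoridou and Rempe-Gillen proved that the meandering points, together with infinity, form a totally separated set, and Lipham showed that this set is even zero-dimensional. Both proofs depend on the description of the Julia set by hairs and endpoints, and on the combinatorics of the endpoints.

We give a short proof of both results from classical facts alone. We construct a locally constant function on the meandering set that has bounded distance from the identity, and pass to small scales by the pigeonhole principle. The same argument covers attracting and parabolic parameters.
\end{abstract}
\maketitle

\section{Introduction}

The exponential maps
\[ f_a\colon\C\to\C;\quad z\mapsto e^z+a \]
have long been a source of unusual topological spaces. For $a<-1$, the Julia set $J(f_a)$ consists of disjoint curves, or \emph{hairs}, each running from a finite \emph{endpoint} to infinity. Mayer \cite{May90} discovered that $\infty$ is an \emph{explosion point} for the set of endpoints: this set is totally separated, in the following sense, but becomes connected when $\infty$ is added.

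\begin{dfn}[Separation properties]
A subset of a metric space $X$ is \emph{clopen} if it is both closed and open. The space $X$ is \emph{totally separated} if, given two distinct points, some clopen set contains exactly one of them. It is \emph{zero-dimensional} if it has the stronger property that each point has arbitrarily small clopen neighbourhoods.
\end{dfn}

Alhabib and Rempe-Gillen \cite{AR17} showed that the escaping endpoints alone already explode, whenever $a$ lies in the Fatou set $F(f_a)$. Evdoridou and Rempe-Gillen \cite{ER18} then proved that there is no explosion without the points that escape fastest. To state their result, set $M(r)=\max_{|z|=r}|f_a(z)|$, and fix any $R>0$ such that $M(r)>r$ for all $r\geq R$. The \emph{fast escaping set} \cite{BH99,RS12} is
\[ A(f_a)=\{z\in\C\colon \text{for some $\ell\geq0$, } |f_a^{n+\ell}(z)|\geq M^n(R)\text{ for all }n\geq 0\}, \]
where $M^n$ is the $n$-th iterate of $M$. The \emph{meandering set} is $\Jm(f_a)=J(f_a)\setminus A(f_a)$.

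\begin{theorem}[Meandering endpoints do not explode]\label{thm:main}
If $a\in F(f_a)$, then the subset $\Jm(f_a)\cup\{\infty\}$ of the Riemann sphere is zero-dimensional. In particular, it is totally separated.
\end{theorem}

Total separation is the main theorem of \cite{ER18} (Theorem~1.3 there), and zero-dimensionality is due to Lipham \cite{Lip22}. Both properties are inherited by subspaces. So they also hold with $\Jm(f_a)$ replaced by the set of non-escaping points of $J(f_a)$, or by the radial Julia set; this gives \cite[Theorem~1.2]{ER18}. The purpose of this note is to give a simpler proof.

\subsection*{Earlier proofs}
The argument in \cite{ER18}, which develops an idea of Evdoridou \cite{Evd16}, separates each finite point from $\infty$ by a closed subset of $A(f_a)\cup F(f_a)$. To separate finite points from each other, it invokes three substantial results.
\begin{enumerate}[(1)]
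\item Each point of $J(f_a)$ is an endpoint or lies on a hair. See \cite{BD00,Rem06} for attracting parameters; the parabolic case is proved in \cite{ARS22} by constructing a special expanding metric.
\item Points on hairs are fast escaping. This uses the classification of escaping points and of the path components of the escaping set \cite{SZ03,FRS08}.
\item The set of all endpoints is totally separated \cite[Theorem~1.7]{AR17}.
\end{enumerate}
Lipham's proof builds on the same theory and on the construction of \cite{ER18}. The extensions to other entire functions by Evdoridou and Sixsmith \cite{ES21} also start from a description of the Julia set by hairs and endpoints.

\subsection*{Rounding and stretching}
We use none of (1)--(3), and hairs and endpoints will play no role in the proof. Instead, we derive Theorem~\ref{thm:main} from two statements that can be proved directly.

\begin{theorem}[Rounding meandering points]\label{thm:rounding}
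If $a\in F(f_a)$, then there is a locally constant function $\varphi\colon\Jm(f_a)\to\C$ such that $\varphi(z)-z$ is bounded.
\end{theorem}

\begin{theorem}[Connected sets are stretched]\label{thm:stretching}
Let $a\in F(f_a)$, and let $K\subset J(f_a)$ be connected, with $\sup_{n\geq0}\diam f_a^n(K)<\infty$. Then $K$ has at most one point.
\end{theorem}

The first theorem provides small clopen neighbourhoods of $\infty$. Fixing the values of $\varphi$ along the first $n$ steps of an orbit gives nested clopen neighbourhoods of a finite point, and the second theorem shows that these shrink to a totally disconnected compact set. That is enough to cut out arbitrarily small clopen pieces. So we never need to decide which points share an itinerary.

Several ingredients are borrowed. The partition into strips in Lemma~\ref{lem:strips} is standard \cite{BD00}. It is used in the proof of \cite[Theorem~3.1]{ER18}, as are the comparison with $M^n$ and the growth induction in our Lemma~\ref{lem:clopen}; compare also \cite{SZ03}. The real part of $\varphi$ is an integer-valued relative of the quantity that estimates minimal potentials in \cite[Lemma~7.1]{Rem06}; our observation is that it is locally constant on $\Jm(f_a)$. Lemma~\ref{lem:expansive} is the analogue of a well-known property of parabolic rational maps \cite{DU91}. The proof of Theorem~\ref{thm:stretching} adapts the counting argument of Coven and Keane \cite{CK06} for Schwartzman's theorem that a compact metric space with a positively expansive homeomorphism is finite; they credit the idea also to Boyle, Geller and Propp. A compactness step like the one in Section~\ref{sec:proof} concludes the proof in \cite{Lip22}.

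\subsection*{Structure of the article}
Section~\ref{sec:preliminaries} states the classical results that we use, and proves two standard consequences. Theorems~\ref{thm:rounding} and~\ref{thm:stretching} are proved in Sections~\ref{sec:rounding} and~\ref{sec:stretching}, and are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection*{Notation and background}
From now on we fix $a$ with $a\in F(f_a)$, and write $f$, $F$, $J$ and $\Jm$ for the map and its Fatou, Julia and meandering sets. Orbits are written $z_n=f^n(z)$, $w_n=f^n(w)$, and so on. Distances are Euclidean, and $D(z,r)$ is the open disc with centre $z$ and radius $r$. The sets $F$ and $J$ are completely invariant, and hence invariant under translation by $2\pi i$. It is immediate from the definition that $f(\Jm)\subset\Jm$.

We use Montel's theorem, and the fact that a compact metric space with no connected subset of more than one point is zero-dimensional \cite[Section~6.2]{Eng89}. We also use Koebe's theorems \cite[Chapter~2]{Dur83} in the following form. If $g$ is univalent on $\Delta=D(u,6\eps)$ and $|v-u|\leq\eps$, then
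\begin{equation}\label{eqn:koebe}
 D\bigl(g(u),|g(v)-g(u)|\bigr)\subset g(\Delta).
\end{equation}
Indeed, the growth theorem gives $|g(v)-g(u)|\leq\frac{36}{25}\eps|g'(u)|$, while by the one-quarter theorem $g(\Delta)$ contains the disc of radius $\frac32\eps|g'(u)|$ about $g(u)$.

\subsection*{Attracting and parabolic exponential maps}
Let $P$ be the closure of $\{f^n(a)\colon n\geq0\}$; note that $f(P)\subset P$. The following facts are classical \cite[Theorems~6, 7, 12 and~15]{Ber93}. Each Fatou component of an exponential map is eventually mapped into an immediate attracting or parabolic basin, or into a Siegel disc. The immediate basin of any attracting or parabolic cycle contains $a$, and the boundary of any Siegel disc lies in $P$.

The orbit of $a$ cannot enter a Siegel disc, as this would give $P\subset F$. Hence it converges to an attracting or parabolic cycle, and the Fatou component containing $a$ is periodic. In particular, $P$ is compact, and $\Pi=P\cap J$ is either empty or a parabolic cycle.

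\begin{lemma}[Orbits near the postsingular set]\label{lem:nearP}
There is $\eta>0$ such that any $z\in J$ with $\dist(z_n,P)\leq\eta$ for all $n\geq0$ belongs to $\Pi$.
\end{lemma}
\begin{proof}
The compact sets $\{z\in J\colon\dist(z,P)\leq\eta\}$ decrease to $\Pi$ as $\eta\to0$. This settles the case $\Pi=\emptyset$. Otherwise, let $g$ be an iterate of $f$ that fixes each point of $\Pi$ with multiplier $1$. If $\eta$ is small enough, then by continuity the $g$-orbit of $z$ stays as close as we wish to a single point $\zeta\in\Pi$. Write $g(\zeta+u)=\zeta+u+cu^{m+1}+\dots$, with $c\neq0$. For small $u\neq0$, applying $g$ increases the real part of $-1/(mcu^m)$ by at least $1/2$. Points at which this real part is large lie in attracting petals \cite[\S10]{Mil06}, and hence in $F$. So $z=\zeta$.
\end{proof}

\begin{lemma}[Rounding imaginary parts]\label{lem:strips}
There are $C>0$ and a locally constant function $y\colon J\to2\pi\Z$ such that, for all $z\in J$,
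\[ \re z\geq-C,\qquad |y(z)-\im z|\leq C\qquad\text{and}\qquad y(z+2\pi i)=y(z)+2\pi. \]
\end{lemma}
\begin{proof}
Let $U$ be the Fatou component containing $a$, and let $p$ be its period. The preimage of a small disc about $a$ is a left half-plane $H\subset W=f^{-1}(U)\subset F$, which gives the first inequality. We have $f^p(W)\subset W$. Moreover, $W$ is connected, since any of its points can be joined to $H$ by lifting a path in $U\setminus\{a\}$.

Choose $b\in H$ with $f^p(b)\notin\Sigma=\{a,f(a),\dots,f^{p-1}(a)\}$. Join $f^p(b)$ to $\infty$ by a curve in $W\setminus\Sigma$ that ends with a horizontal ray in $H$. As this curve avoids $\Sigma$, we can lift it $p$ times under $f$ to obtain a curve in $F$ starting at $b$. Now, if a curve $\gamma$ in $\C\setminus\{a\}$ tends to $\infty$ with bounded imaginary part, then any lift $\log(\gamma-a)$ also has bounded imaginary part, and its real part tends to $+\infty$. Adding the leftward horizontal ray from $b$ to the last lift, we therefore obtain a curve $\Gamma\subset F$ that runs from real part $-\infty$ to real part $+\infty$ within some strip $\{|\im z|\leq h\}$.

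Let $B$ be the component of $\C\setminus\Gamma$ containing $\{\im z<-h\}$. Then $B$ does not meet $\{\im z>h\}$, and $B\cap J$ is clopen in $J$ because $\partial B\subset\Gamma\subset F$. So
\[ y(z)=\min\{t\in2\pi\Z\colon z-it\in B\} \]
is locally constant on $J$ and differs from $\im z$ by at most $h+2\pi$. The last identity holds by definition.
\end{proof}

We fix $y$ and $C$, taking $C$ to be an integer with $C\geq\max(1,|a|,R)$.

\section{Rounding meandering points}\label{sec:rounding}

To round the real part of a meandering point, we look at the rounded imaginary parts along its orbit. For each integer $r\geq10C$, set
\[ X_r=\{z\in\Jm\colon |y(z_n)|\leq M^n(r)+C\text{ for all }n\geq1\}. \]

\begin{lemma}[Clopen half-planes]\label{lem:clopen}
The set $X_r$ is clopen in $\Jm$, and
\[ \{z\in\Jm\colon\re z\leq r-1\}\subset X_r\subset\{z\in\Jm\colon \re z<r+1\}. \]
\end{lemma}
\begin{proof}
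Write $M_n=M^n(r)$, and note that $M_n\geq r\geq 10C$. Since $r\geq R$,
\begin{equation}\label{eqn:behind}
 \text{for each $z\in\Jm$, there is $N\geq0$ with $|z_N|<M_N$.}
\end{equation}
Furthermore, if $|z_N|\leq M_N$, then $|z_n|\leq M_n$ for all $n\geq N$ by the maximum principle. In this case the inequalities defining $X_r$ hold automatically for $n\geq N$.

Each of these inequalities defines a clopen subset of $\Jm$, so $X_r$ is closed. If $z\in X_r$ and $N$ is as in~\eqref{eqn:behind}, then all nearby $w\in\Jm$ satisfy $|w_N|<M_N$, and $y(w_n)=y(z_n)$ for $n<N$. So $X_r$ is open.

For the inclusions, we use that $|M(t)-e^t|\leq|a|\leq C$ for $t\geq0$. If $z\in\Jm$ and $\re z\leq r-1$, then $|z_1|\leq e^{r-1}+C\leq e^r-C\leq M_1$, and hence $z\in X_r$.

Finally, suppose that $z\in X_r$ and $\re z_n\geq M_n+1$ for some $n\geq0$. Then
\[ |z_{n+1}|\geq e\cdot e^{M_n}-C\geq eM_{n+1}-4C \qquad\text{and}\qquad |\im z_{n+1}|\leq M_{n+1}+2C. \]
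Thus $|\re z_{n+1}|\geq(e-1)M_{n+1}-6C\geq M_{n+1}+1$. As $\re z_{n+1}\geq-C$, it follows that $\re z_{n+1}\geq M_{n+1}+1$. By induction, a point $z\in X_r$ with $\re z\geq r+1$ would violate~\eqref{eqn:behind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
For $z\in\Jm$, let $x(z)$ be the least integer $r\geq10C$ with $z\in X_r$. By Lemma~\ref{lem:clopen}, the function $x$ is well defined and locally constant, and $\re z<x(z)+1$. If $x(z)>10C$, then $z\notin X_{x(z)-1}$, so $\re z>x(z)-2$. Otherwise, $\re z\geq-C=x(z)-11C$. Hence $\varphi=x+iy$ is locally constant, and $|\varphi(z)-z|\leq12C$.
\end{proof}

\section{Connected subsets of the Julia set}\label{sec:stretching}

We first show that two distinct orbits in $J$ cannot stay close together forever.

\begin{lemma}[Expansivity]\label{lem:expansive}
There is $\eps\in(0,1)$ such that, for any distinct $z,w\in J$, we have $|z_n-w_n|>\eps$ for some $n\geq0$.
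\end{lemma}
\begin{proof}
Let $\eta$ be as in Lemma~\ref{lem:nearP}. Choose $\eps>0$ smaller than $1$, than $\eta/7$, and than the distance between any two distinct points of $\Pi$. Suppose that $z\neq w$ are points of $J$ with $|z_n-w_n|\leq\eps$ for all $n$. Since $\eps<2\pi$, induction gives $z_n\neq w_n$ for all $n$, so these two points never both lie in $\Pi$. By Lemma~\ref{lem:nearP}, there are arbitrarily large $n$ for which one of them has distance greater than $7\eps$ from $P$.

For such $n$, the disc $\Delta=D(z_n,6\eps)$ is disjoint from $P$. Hence, for $0\leq k\leq n$, there is a univalent branch $g_k$ of $f^{-(n-k)}$ on $\Delta$ with $g_k(z_n)=z_k$. We claim that $g_k(w_n)=w_k$. This is trivial for $k=n$. If it holds for $k+1$, then $g_k(w_n)-w_k\in2\pi i\Z$. The map $f$ is injective on $g_k(\Delta)$, so this domain contains no disc of radius greater than $\pi$. By~\eqref{eqn:koebe}, $|g_k(w_n)-z_k|\leq\pi$. Thus $|g_k(w_n)-w_k|\leq\pi+\eps<2\pi$, and the claim follows.

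Applying~\eqref{eqn:koebe} to $g_0$, we now see that $f^n$ maps the disc $D=D(z,|w-z|)$ into $\Delta\subset\C\setminus P$. As $n$ can be arbitrarily large and $f(P)\subset P$, all iterates of $f$ omit $P$ on $D$. But $P$ contains the two distinct points $a$ and $f(a)$. So $z\in F$ by Montel's theorem, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretching}]
Write $K_n=f^n(K)$, and choose $d>0$ with $\diam K_n\leq d$ for all $n$. Let $\eps$ be as in Lemma~\ref{lem:expansive}. We claim that there is $N\geq1$ such that, for all $n\geq0$ and $u,v\in K_n$,
\begin{equation}\label{eqn:backwards}
 \text{if $|u_j-v_j|\leq\eps$ for $j=1,\dots,N$, then $|u-v|\leq\eps$.}
\end{equation}

Indeed, suppose that $u,v\in K_n$ and $|u-v|>\eps$. Being connected, $K_n$ contains a point $u'$ with $|u'-u|=\eps$. Hence
\[ d\geq|f(u')-f(u)|\geq\mu e^{\re u},\qquad\text{where }\mu=\min_{|t|=\eps}|e^t-1|>0, \]
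and likewise for $v$. Also, $y$ is constant on $K_n$. Subtracting $iy(u)$ from both points, which does not change their images, we thus obtain a pair in the set
\[ S=\bigl\{(z,w)\in J^2\colon y(z)=y(w)=0,\ \max(\re z,\re w)\leq\log(d/\mu),\ |z-w|\geq\eps\bigr\}. \]
By Lemma~\ref{lem:strips}, $S$ is compact, and $f(z)\neq f(w)$ for all $(z,w)\in S$. So, by Lemma~\ref{lem:expansive}, the open sets $\{(z,w)\colon|z_j-w_j|>\eps\}$ with $j\geq1$ cover $S$. A finite subcover yields $N$ and proves~\eqref{eqn:backwards}.

Cover each $K_n$ by $m$ sets of diameter at most $\eps$, where $m$ depends only on $d$ and $\eps$. Suppose that $K$ has more than one point. Then it is infinite, and we may fix $m^N+1$ of its points. For each $n$, two of these have orbits that lie in a common set of the cover at each of the times $n+1,\dots,n+N$. Applying~\eqref{eqn:backwards} at the times $n,n-1,\dots,0$ in turn, we see that these two orbits are within $\eps$ of each other at all times up to $n+N$. Some pair occurs for infinitely many $n$, and this pair contradicts Lemma~\ref{lem:expansive}.
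\end{proof}

\section{Total separation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be as in Theorem~\ref{thm:rounding}, with $|\varphi(z)-z|\leq\kappa$, say. Any bounded clopen subset of $\Jm$ is also clopen in $\Jm\cup\{\infty\}$. For $t>0$, the set $\{z\in\Jm\colon|\varphi(z)|\leq t+\kappa\}$ is bounded and clopen, and contains $\Jm\cap D(0,t)$. Taking complements, we obtain arbitrarily small clopen neighbourhoods of $\infty$.

Now let $z\in\Jm$ and $\delta>0$. The sets
\[ V_n=\{w\in\Jm\colon\varphi(w_k)=\varphi(z_k)\text{ for }0\leq k\leq n\} \]
form a decreasing sequence of clopen neighbourhoods of $z$ in $\Jm$. Let $\overline{V_n}\subset J$ denote the closure in $\C$. Each $w\in\overline{V_n}$ satisfies $|w_k-z_k|\leq2\kappa$ for $0\leq k\leq n$. So the sets $\overline{V_n}$ are compact, and their intersection $Z$ satisfies $\diam f^k(Z)\leq4\kappa$ for all $k$. By Theorem~\ref{thm:stretching}, no connected subset of $Z$ has more than one point. Hence $Z$ is zero-dimensional.

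Choose a clopen subset $Z'$ of $Z$ with $z\in Z'\subset D(z,\delta)$. Since $Z'$ and $Z\setminus Z'$ are disjoint compact sets, there is an open set $G\subset\C$ with $Z'\subset G\subset D(z,\delta)$ and $\partial G\cap Z=\emptyset$. By compactness, $\partial G\cap\overline{V_n}=\emptyset$ for some $n$. Then $V_n\cap G=V_n\cap\overline{G}$ is a clopen subset of $\Jm$ that contains $z$ and lies in $D(z,\delta)$.
\end{proof}

\begin{rmk}
The only property of $\Jm\subset J$ used in Section~\ref{sec:rounding} is~\eqref{eqn:behind}. So Theorem~\ref{thm:rounding}, and with it the existence of small clopen neighbourhoods of $\infty$, holds also for the larger set $J\setminus A_R(f)$, where $A_R(f)=\{z\colon|z_n|\geq M^n(R)\text{ for all }n\geq0\}$. Compare \cite[Theorem~3.1]{ER18}.
\end{rmk}

\end{document}
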